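\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{main}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\gc}{\mathfrak{c}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\area}{area}

\title[Absolute Galois acts faithfully: a short proof]
{A short proof that the absolute Galois group acts faithfully on the
connected components of the moduli space of surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two known theorems: every
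$\sigma\in\Gal(\Qb/\Q)$ other than the identity and complex conjugation
changes the fundamental group of some minimal surface of general type, and
$\Gal(\Qb/\Q)$ permutes the connected components of the moduli space of
these surfaces faithfully. The fundamental groups we use are wreath products
of $\FA_5$ with a triangle group, from which a given Belyi function can be
read off up to complex conjugation. We end with an example which can be
checked by hand.
\end{abstract}

\maketitle

\section*{Introduction}

Serre discovered in 1964 \cite{serre64} that conjugating a smooth projective
variety by an element of $\Gal(\Qb/\Q)$ can change its topological
fundamental group. Complex conjugation $\gc$ never does so, since $X$ and
$X^{\gc}$ are diffeomorphic. The purpose of this note is to give a simple
proof of the following two theorems, which were formulated by Bauer, Catanese
and Grunewald in \cite{bcg07}.

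\begin{main}\label{T1}
Only the identity of $\Gal(\Qb/\Q)$ preserves every connected component of
the coarse moduli space of minimal surfaces of general type.
\end{main}

\begin{main}\label{T2}
For every $\sigma\in\Gal(\Qb/\Q)\setminus\{1,\gc\}$ there is a minimal
surface of general type $X$, defined over $\Qb$, with
$\pi_1(X)\not\cong\pi_1(X^\sigma)$.
\end{main}

Easton and Vakil \cite{ev} obtained the analogue of Theorem \ref{T1} for
irreducible components. The argument of \cite{bcg07} was incorrect, as its
authors explain in \cite{bcg15}. There they prove Theorem \ref{T1} by showing
that the kernel of the action is abelian and invoking the absence of
nontrivial abelian normal subgroups in $\Gal(\Qb/\Q)$. They also prove
Theorem \ref{T2} for $\sigma$ not conjugate to $\gc$. Both theorems were
proved in full by Gonz\'alez-Diez and Jaikin-Zapirain \cite{gj}, with
Beauville surfaces. Their proof goes through the faithfulness of the action
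on regular dessins, which rests on a study of the automorphisms of profinite
triangle groups (see the account in \cite{kuch}, and \cite{guillot} for
another treatment of regular dessins).

The difficulty which \cite{bcg15} and \cite{gj} have to overcome is the
following. By Belyi's theorem, any curve $C$ over $\Qb$ is a quotient $D/H$,
where $D\to D/G=\PP^1$ is a Galois covering with three branch points and
$H\subset G$. The fundamental group of a surface $(D\times D')/G$ isogenous
to a product remembers $D$, by Catanese's rigidity theorem \cite{cat00}. But
it has no reason to remember the subgroup $H$, and hence $C$.

We avoid this difficulty by putting $H$ into the fundamental group. Our
surfaces have
$$\pi_1(X)\cong \FA_5^{\,G/H}\rtimes\Gamma ,$$
where $\Gamma$ is the triangle group of $D\to\PP^1$. The normalizer of one
factor $\FA_5$ then gives back the subgroup of $\Gamma$ which uniformizes
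$C$. Taking for $C$ an elliptic curve proves Theorem \ref{T2}, and Theorem
\ref{T1} follows in a few lines. Besides Belyi's theorem, the construction
needs only uniformization and the theorems of Bertini and Lefschetz. We use
no profinite groups, no regular dessins theorem, no rigidity theorem for
surfaces, and nothing about $\Gal(\Qb/\Q)$ except that $\gc$ is not central.
On the other hand, we do not recover the refinements of \cite{bcg15,gj} in
which $X$ is required to be isogenous to a product or a Beauville surface.

Most ingredients are old. The triple $(D,G,H)$ is taken from \cite{bcg07},
and the use of the $j$-invariant is the usual proof of faithfulness on
dessins \cite{schneps}. Multiplying by a simply connected variety with a free
group action, dividing, and cutting down to a surface is Serre's method in
\cite{serre64}, where the other factor is an abelian variety. The rigidity of
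triangle groups is classical. What seems to be new is the use of the wreath
product to retain $H$. A related theme, that finite extensions of a finite
group can tell its subgroups apart, appears in \cite{klmrs}.

Throughout, $\Qb\subset\C$, varieties and morphisms are defined over $\Qb$,
and $\pi_1$ is the fundamental group of the space of complex points. The
conjugate $V^\sigma$ is obtained by applying $\sigma$ to the equations of
$V$. An action of a finite group $G$ on $V$ gives one on $V^\sigma$, free if
the first one is, and $(V/G)^\sigma=V^\sigma/G$.

\section{Triangle curves and triangle groups}\label{s1}

\begin{df}
A \emph{triangle curve} is a pair $(D,G)$, where $D$ is a smooth projective
curve of genus at least $2$ and $G$ is a group of automorphisms of $D$, such
that $D/G\cong\PP^1$ and $D\to D/G$ has exactly three branch points.
\end{df}

Conjugates of triangle curves are clearly triangle curves. Belyi's theorem
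\cite{belyi} states that every smooth projective curve $C$ over $\Qb$ has a
nonconstant morphism $t\colon C\to\PP^1$ unramified outside $\{0,1,\infty\}$.

\begin{lem}\label{belyi}
Every smooth projective curve $C$ over $\Qb$ is isomorphic to $D/H$ for some
triangle curve $(D,G)$ and some subgroup $H\subset G$.
\end{lem}

\begin{proof}
Take $t$ as above. Let $D$ be the curve whose function field is the normal
closure over $\Qb(t)$ of $\Qb(C)\bigl(\sqrt[4]{t},\sqrt[4]{1-t}\bigr)$, and
let $G$ and $H$ be the Galois groups of this field over $\Qb(t)$ and
$\Qb(C)$. Then $D\to\PP^1$ is unramified outside $\{0,1,\infty\}$. Since $D$
dominates the Fermat quartic, its genus is at least $3$, so all three points
are branch points.
\end{proof}

Let $(D,G)$ be a triangle curve. The universal cover of $D$ is the hyperbolic
plane $\HH$. The lifts to $\HH$ of the elements of $G$ form a discrete group
$\Gamma\subset PSL_2(\R)$, with a surjection $\rho\colon\Gamma\to G$ whose
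kernel is $\pi_1(D)$, and
\begin{equation}\label{unif}
\HH/\rho^{-1}(H)=D/H\qquad\text{for every subgroup }H\subset G .
\end{equation}
If $p_1,p_2,p_3$ are the branching orders, $\Gamma$ has signature
$(0;p_1,p_2,p_3)$, so it is a \emph{triangle group}
\cite[\S 10.6]{beardon}. That is, there is a triangle $T\subset\HH$ with
angles $\pi/p_i$ such that, $r_1,r_2,r_3$ being the reflections in its sides,
$\Gamma$ is generated by the rotations
$$x_1=r_2r_3,\qquad x_2=r_3r_1,\qquad x_3=r_1r_2$$
of orders $p_1,p_2,p_3$ about its vertices, and
$\area(\HH/\Gamma)=2\area(T)$. Rotations with different centres do not
commute, so $\Gamma$ is not abelian.

The next lemma is classical; we include a proof for completeness.

\begin{lem}\label{rigid}
{\rm (1)} A triangle group has no nontrivial finite normal subgroup.

{\rm (2)} Every isomorphism $\varphi\colon\Gamma\to\Gamma'$ of triangle
groups is conjugation by an isometry of $\HH$, possibly orientation
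reversing.
\end{lem}

\begin{proof}
(1) A nontrivial finite subgroup of $PSL_2(\R)$ has exactly one fixed point
in $\HH$. If it were normal in $\Gamma$, then $\Gamma$ would fix this point
and be abelian.

(2) Replacing $\varphi$ by $\varphi^{-1}$ if necessary, we may assume
$\area(\HH/\Gamma)\le\area(\HH/\Gamma')$. The element $x_i'=\varphi(x_i)$ has
order $p_i$, so it is a rotation about a point $v_i$. We have $v_1\ne v_2$,
because $x_1',x_2'$ generate the nonabelian group $\Gamma'$. Let $r_3'$ be
the reflection in the line $v_1v_2$. Then $r_2':=x_1'r_3'$ and
$r_1':=r_3'x_2'$ are reflections in lines through $v_1$ and $v_2$
respectively, both different from $v_1v_2$. These two lines meet at $v_3$,
since $r_1'r_2'=(x_1'x_2')^{-1}=x_3'$ is a nontrivial rotation about $v_3$.
So the three lines bound a triangle $T'$ with vertices $v_i$, and $x_i'$
rotates by twice its angle $\theta_i$ at $v_i$. Hence $\theta_i\ge\pi/p_i$.
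By Gauss--Bonnet, $\area(T')\le\area(T)$, with equality only if
$\theta_i=\pi/p_i$ for all $i$.

The group $\langle r_1',r_2',r_3'\rangle=\Gamma'\cup r_3'\Gamma'$ is
discrete, so each of its orbits has a point nearest to a fixed interior point
$o$ of $T'$. That point lies in $T'$: otherwise one of the three lines would
separate it from $o$, and reflecting would bring it closer. Thus every
$\Gamma'$-orbit meets $T'\cup r_3'T'$, and
$$\area(\HH/\Gamma')\le2\area(T')\le2\area(T)=\area(\HH/\Gamma).$$
So equality holds, and $T$ and $T'$ have the same angles. The isometry taking
$T$ to $T'$, vertex by vertex, conjugates $r_i$ to $r_i'$, hence $x_i$ to
$x_i'$.
\end{proof}

\section{Wreath products remember stabilizers}\label{s2}

For a finite set $\Omega$, let $N=\FA_5^{\,\Omega}=\prod_{\omega\in\Omega}A_\omega$
be a product of copies of the alternating group $\FA_5$. A group $\Gamma$
acting on $\Omega$ acts on $N$ by permuting the factors, and we can form the
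wreath product $N\rtimes\Gamma$. We write $\Gamma_\omega$ for the stabilizer
of $\omega$.

\begin{lem}\label{wreath}
Let $\Gamma,\Gamma'$ be groups without nontrivial finite normal subgroups,
both acting transitively on $\Omega$, and let $\omega\in\Omega$. If
$N\rtimes\Gamma\cong N\rtimes\Gamma'$, there is an isomorphism
$\varphi\colon\Gamma\to\Gamma'$ with $\varphi(\Gamma_\omega)=\Gamma'_\omega$.
\end{lem}

\begin{proof}
Let $f\colon N\rtimes\Gamma\to N\rtimes\Gamma'$ be an isomorphism. On both
sides $N$ is the largest finite normal subgroup, so $f(N)=N$. Since $\FA_5$
is simple and nonabelian, the factors of $N$ are exactly its minimal normal
subgroups, so $f$ permutes them. By transitivity, after composing $f$ with an
inner automorphism we may assume $f(A_\omega)=A_\omega$. Then $f$ carries the
normalizer $N\rtimes\Gamma_\omega$ of $A_\omega$ onto the normalizer
$N\rtimes\Gamma'_\omega$. Take for $\varphi$ the map induced by $f$ modulo
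$N$.
\end{proof}

\section{Surfaces associated to a triangle curve and a subgroup}\label{s3}

We use the Lefschetz theorem \cite[\S 3.1]{laz} in two standard forms. A
smooth complete intersection surface in $\PP^n$ is connected and simply
connected. A smooth very ample divisor in a smooth connected projective
threefold is connected and has the same fundamental group as the threefold.
We also recall the Godeaux--Serre construction.

\begin{lem}[{\cite[Prop.~15]{serre58}}]\label{gs}
Every finite group $W$ acts freely on some smooth complete intersection
surface $Y\subset\PP^n$ over $\Qb$.
\end{lem}

\begin{proof}
Let $\PP^n$ be the projective space of the sum of three copies of the regular
representation. No $w\neq1$ is a scalar on the regular representation, so the
set $B\subset\PP^n$ of points with nontrivial stabilizer has codimension at
least $3$. Embed $\PP^n/W$ in a projective space by invariant forms of one
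degree, and cut it with $n-2$ general hyperplanes. The section misses the
image of $B$, and is a smooth surface by Bertini's theorem. Its inverse image
$Y$ is \'etale over it, hence smooth, and is cut out by $n-2$ invariant
forms.
\end{proof}

Now fix a triangle curve $(D,G)$ and a subgroup $H\subset G$. Put
$$\Omega=G/H,\qquad N=\FA_5^{\,\Omega},\qquad W=N\rtimes G .$$
Choose $Y$ for the group $W$ as in Lemma \ref{gs}, and let $W$ act on $D$
through $G$. The diagonal action on $D\times Y$ is free, so
$$Z:=(D\times Y)/W$$
is a smooth projective threefold.

\begin{df}\label{defX}
A \emph{surface associated to $(D,G,H)$} is a smooth very ample divisor
$X\subset Z$, defined over $\Qb$, such that $K_Z+X$ is ample.
\end{df}

Such an $X$ exists: by Bertini's theorem, take a general member of a high
multiple of an ample class. By adjunction $K_X$ is ample, so $X$ is a minimal
surface of general type. For every $\sigma\in\Gal(\Qb/\Q)$, the surface
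$X^\sigma\subset Z^\sigma=(D^\sigma\times Y^\sigma)/W$ is associated to
$(D^\sigma,G,H)$, because $Y^\sigma$ is again a smooth complete intersection
with a free action of $W$, and conjugation preserves smoothness and (very)
ampleness.

\begin{prop}\label{pi1}
Let $X$ be associated to $(D,G,H)$, and let $\rho\colon\Gamma\to G$ be as in
Section \ref{s1}. Then $\pi_1(X)\cong N\rtimes\Gamma$, where $\Gamma$ acts on
$\Omega=G/H$ through $\rho$.
\end{prop}

\begin{proof}
By the Lefschetz theorem, $\pi_1(X)\cong\pi_1(Z)$, and $\HH\times Y$ is the
universal cover of $Z$. The deck group consists of all lifts to $\HH\times Y$
of the elements of $W$ acting on $D\times Y$. It is therefore
$$\{(\gamma,w)\in\Gamma\times W\ :\ w\in N\rho(\gamma)\}.$$
The map $(n,\gamma)\mapsto(\gamma,n\rho(\gamma))$ is an isomorphism of
$N\rtimes\Gamma$ onto this group.
\end{proof}

\section{Proof of the main theorems}\label{s4}

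\begin{prop}\label{key}
Let $X$ be associated to $(D,G,H)$, and let $t\colon C=D/H\to D/G=\PP^1$ be
the natural map. If $\pi_1(X)\cong\pi_1(X^\sigma)$, there are bijections of
Riemann surfaces $u\colon C\to C^\sigma$ and $v\colon\PP^1\to\PP^1$, both
holomorphic or both antiholomorphic, with $t^\sigma\circ u=v\circ t$.
\end{prop}

\begin{proof}
Let $\rho\colon\Gamma\to G$ and $\rho'\colon\Gamma'\to G$ come from the
triangle curves $(D,G)$ and $(D^\sigma,G)$. By Proposition \ref{pi1},
$N\rtimes\Gamma\cong N\rtimes\Gamma'$. The stabilizers of the point
$H\in G/H$ are $\rho^{-1}(H)$ and $\rho'^{-1}(H)$. By Lemmas \ref{rigid}(1)
and \ref{wreath}, some isomorphism $\Gamma\to\Gamma'$ carries the first onto
the second. By Lemma \ref{rigid}(2), it is conjugation by an isometry of
$\HH$, which is holomorphic or antiholomorphic. In view of \eqref{unif}, this
isometry descends to the required maps
$$u\colon C=\HH/\rho^{-1}(H)\to\HH/\rho'^{-1}(H)=C^\sigma,\qquad
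v\colon\HH/\Gamma\to\HH/\Gamma'.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\sigma\ne1,\gc$, the sets $\{a:\sigma(a)=a\}$ and
$\{a:\sigma(a)=\bar a\}$ are proper additive subgroups of $\Qb$. No group is
the union of two proper subgroups, so there is an $a\in\Qb$ with
$\sigma(a)\notin\{a,\bar a\}$. Let $C$ be an elliptic curve over $\Qb$ with
$j$-invariant $a$. Write $C=D/H$ as in Lemma \ref{belyi}, and let $X$ be
associated to $(D,G,H)$. If $\pi_1(X)\cong\pi_1(X^\sigma)$, then by
Proposition \ref{key} the curve $C^\sigma$ is isomorphic to $C$ or to its
complex conjugate. So $\sigma(a)=j(C^\sigma)\in\{a,\bar a\}$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Recall that $\sigma$ sends the connected component of the moduli space
\cite{gieseker} containing $[X]$ to the one containing $[X^\sigma]$, and that
minimal surfaces in the same connected component are deformation equivalent,
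hence diffeomorphic (see \cite{cat15}). By Theorem \ref{T2}, the kernel of
the action is therefore contained in $\{1,\gc\}$. It is a normal subgroup, so
if it contained $\gc$, then $\gc$ would be central. But $\gc$ acts as a
transposition on the roots of $x^3-2$, whose Galois group is $\FS_3$. Hence
the kernel is trivial.
\end{proof}

\section{An explicit example}

This section is not needed for the theorems. Let $\lambda=\frac72\pm\sqrt6$
be a root of $4\lambda^2-28\lambda+25$, and consider the rational function of
degree $5$
$$t_\lambda(z)=\kappa\,\frac{z^4(z-\lambda)}{(z-1)^2},\qquad\text{for which}\qquad
\frac{t_\lambda'}{t_\lambda}=\frac{3z^2-(2\lambda+5)z+4\lambda}{z(z-1)(z-\lambda)} .$$
The last numerator has discriminant $4\lambda^2-28\lambda+25=0$ and double
root $\xi=(2\lambda+5)/6\notin\{0,1,\lambda\}$. Choose $\kappa\in\Q(\sqrt6)$
with $t_\lambda(\xi)=1$. Then $t_\lambda$ is a Belyi function, with
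ramification indices $(4,1)$, $(3,1,1)$, $(3,2)$ over $0$, $1$, $\infty$. Its
monodromy group is transitive of prime degree and contains a transposition,
so it is $\FS_5$. Its normal closure is a triangle curve $(D,\FS_5)$ with
branching orders $4,3,6$, of genus $16$ by Hurwitz' formula, and $t_\lambda$
is the map $D/\FS_4\to D/\FS_5$.

\begin{prop}
Let $X$ be associated to $(D,\FS_5,\FS_4)$ and let $\sigma(\sqrt6)=-\sqrt6$.
Then $\pi_1(X)\not\cong\pi_1(X^\sigma)$. These two groups are, in some order,
$$\FA_5^{\,5}\rtimes\langle x,y\mid x^4=y^3=(xy)^6=1\rangle ,$$
where $x$ permutes the five factors by $(1,2,3,4)$, and $y$ by $(1,2,5)$ for
one group and by $(1,3,5)$ for the other.
\end{prop}

\begin{proof}
If the groups were isomorphic, Proposition \ref{key} would give a holomorphic
or antiholomorphic bijection $u$ of $\PP^1$ carrying the fibres of
$t_\lambda$ to those of $t_{\sigma(\lambda)}$ and preserving ramification
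indices. It fixes $0$ and $1$, the only points of index $4$ and $2$. Looking
at the other point in each of their fibres, we get
$u(\lambda)=\sigma(\lambda)$ and $u(\infty)=\infty$. So $u$ is the identity
or complex conjugation. As $\lambda$ is real, $\sigma(\lambda)=\lambda$,
which is false.

By Proposition \ref{pi1} and the usual presentation of a triangle group, both
groups have the stated form, for a transitive action in which $x$, $y$, $xy$
have cycle types $(4,1)$, $(3,1,1)$, $(3,2)$. After renumbering, $x$ acts by
$(1,2,3,4)$ and $y$ by $(1,k,5)$ with $k\in\{2,3,4\}$. For $k=4$ the product
has type $(4,1)$. So $k\in\{2,3\}$, and both values occur because the two
groups are not isomorphic.
\end{proof}

\begin{oss}
Conjugate varieties have isomorphic \'etale fundamental groups, so these two
groups have isomorphic profinite completions. Each contains the fundamental
group of a curve of genus $16$ as a subgroup of finite index.
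\end{oss}

\end{document}
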